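\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A short proof of duality for general transport costs]{A short proof of Kantorovich duality for general transport costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Duality, weak optimal transport, Hahn--Banach theorem}

\begin{abstract}
We give a short proof of the duality theorem of Gozlan, Roberto, Samson and Tetali for general transport costs on Polish spaces. An optimal coupling is built directly from the value of the dual problem, by a Hahn--Banach argument in the spirit of Strassen. The proof needs no measurable selection, no compactness criterion for sets of measures, and no semicontinuity of the total cost. It treats the three cases of the original theorem at once, without two of its assumptions.
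\end{abstract}

\maketitle

\section{Introduction}

Transport costs that depend nonlinearly on the way the mass at a point is spread out go back to Marton's approach \cite{Mar96} to the concentration inequalities of Talagrand \cite{Tal95}. Their general theory began with Gozlan, Roberto, Samson and Tetali \cite{GRST17}. Given a cost $c(x,p)$, convex in the probability measure $p$, these authors considered
\[
\cT_c(\nu|\mu)=\inf\int c(x,p_x)\,\mu(dx),
\]
the infimum being taken over the kernels $(p_x)$ that carry $\mu$ to $\nu$. Their main theorem \cite[Section 9]{GRST17} is the formula
\begin{equation}\label{eq:intro}
\cT_c(\nu|\mu)=\sup_\varphi\left\{\int R_c\varphi\,d\mu-\int\varphi\,d\nu\right\},
\qquad R_c\varphi(x)=\inf_p\left\{\int\varphi\,dp+c(x,p)\right\},
\end{equation}
which they established under any one of three sets of conditions, called $(C)$, $(C')$ and $(C'')$.

These conditions have since been relaxed. Alibert, Bouchitt\'e and Champion \cite{ABC19} treated lower semicontinuous costs on compact spaces, and Backhoff-Veraguas, Beiglb\"ock and Pammer \cite{BBP19} did so on Polish spaces. Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS25} then allowed costs that are only measurable in $x$.

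The proofs in \cite{GRST17,BBP19,BPRS25} share a common plan. One first needs the total cost to be lower semicontinuous as a function of the coupling. This is assumed in $(C)$ and $(C')$, proved in \cite{BBP19} by lifting couplings to measures on $X\times\cP(X)$, and deduced in \cite{BPRS25} from results on stable convergence. A weighted form of Prokhorov's theorem transfers the semicontinuity to $\cT_c(\,\cdot\,|\mu)$. The Fenchel--Moreau theorem is then applied on a space of signed measures. Finally, a measurable selection theorem identifies the conjugate function.

The proof below needs none of these four steps. Let $D$ be the right hand side of \eqref{eq:intro}, and allow the potential to depend on the starting point: $f_x=\varphi_i$ for $x\in A_i$, where $(A_i)$ is a finite partition. Since $R_c$ is monotone,
\[
\int R_cf_x(x)\,\mu(dx)\leq D+\int\max_i\varphi_i\,d\nu .
\]
The left hand side is concave in $f$ and the last integral is sublinear, so a linear form can be inserted in this inequality. This form is integration against a coupling of $\mu$ and $\nu$. Choosing at each $x$ the best of finitely many potentials then shows that this coupling costs at most $D$.

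Let us indicate where the ingredients come from. The closest earlier argument is that of Strassen \cite[Theorem 1]{Str65}. He disintegrates a linear form dominated by an integral of continuous support functions, by extending it with the Hahn--Banach theorem to vector-valued functions of $x$. Hahn--Banach proofs of duality for linear costs can be found in \cite{RR95,Edw10}. Lemmas \ref{lem:sandwich} and \ref{lem:coupling} below are classical, and are proved here for completeness. Integrating a finite maximum by means of a partition is also standard, and is done in \cite[Section 9]{GRST17}, following \cite{AFP00}, in order to check semicontinuity. What we add is the observation that the inequality displayed above is enough to run Strassen's method for convex, possibly infinite costs, and that this gives \eqref{eq:intro} in a few steps. The contribution is thus the proof: for the usual moment conditions, the statement is known from \cite{BBP19}.

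Section \ref{sec:statement} sets up the problem, states the duality theorem and derives from it the theorem of \cite{GRST17}.

Section \ref{sec:proof} contains the proof.

\tableofcontents

\section{General transport costs and duality}\label{sec:statement}

\subsection{Notations}
Let $X$ and $Y$ be Polish spaces. We write $\cP(Y)$ for the Polish space of Borel probability measures on $Y$ with the weak topology, and $p(g)$ for $\int g\,dp$. Fix a lower semicontinuous weight $w\colon Y\to[1,\infty)$ and set
\[
\cP_w=\{p\in\cP(Y);\ p(w)<\infty\},\qquad
\Phi=\{\varphi\colon Y\to\R\text{ continuous};\ |\varphi|\leq aw\text{ for some }a\geq0\}.
\]
The functions of $\Phi$ that are bounded from below form the set $\Phi_b$, and the non-negative ones form the set $\Phi_+$. The topology of $\cP_w$ is the one generated by the maps $p\mapsto p(\varphi)$, $\varphi\in\Phi$. Its $\sigma$-field is generated by the maps $p\mapsto p(B)$, $B\subset Y$ Borel, and is the trace of the Borel $\sigma$-field of $\cP(Y)$.

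\subsection{Cost functions and couplings}
A \emph{cost function} is a measurable map $c\colon X\times\cP_w\to[0,\infty]$. Let $\mu\in\cP(X)$ and $\nu\in\cP_w$, and let $\Pi(\mu,\nu)$ be the set of their couplings. Each $\pi\in\Pi(\mu,\nu)$ disintegrates as $\pi(dxdy)=\mu(dx)p_x(dy)$. As $\int p_x(w)\,\mu(dx)=\nu(w)$ is finite, we may take $p_x\in\cP_w$ for every $x$. We put
\[
I_c[\pi]=\int c(x,p_x)\,\mu(dx),\qquad \cT_c(\nu|\mu)=\inf_{\pi\in\Pi(\mu,\nu)}I_c[\pi],
\]
and
\[
R_c\varphi(x)=\inf_{p\in\cP_w}\{p(\varphi)+c(x,p)\},\qquad \varphi\in\Phi_b,\quad x\in X.
\]
For fixed $x$, the map $\varphi\mapsto R_c\varphi(x)$ is non-decreasing, concave, and commutes with the addition of constants.

The integral $\mu(R_c\varphi)$ is well defined in $(-\infty,\infty]$. Indeed $R_c\varphi\geq\inf\varphi$, and each set $\{R_c\varphi<s\}$ is the projection of a Borel subset of $X\times\cP(Y)$, hence is $\mu$-measurable \cite[Theorem 21.10]{Kec95}. In the setting of \cite{GRST17} this reference is not needed, see Remark \ref{rem:borel}.

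\subsection{The duality theorem}

\begin{thm}\label{thm:main}
Let $c\colon X\times\cP_w\to[0,\infty]$ be a lower semicontinuous cost function such that $c(x,\cdot\,)$ is convex for every $x$. Then, for all $\mu\in\cP(X)$ and $\nu\in\cP_w$,
\begin{equation}\label{eq:duality}
\cT_c(\nu|\mu)=\sup_{\varphi\in\Phi_b}\{\mu(R_c\varphi)-\nu(\varphi)\},
\end{equation}
and the infimum defining $\cT_c(\nu|\mu)$ is attained.
\end{thm}

\subsection{Particular cases}
To obtain the setting of \cite{GRST17}, let $Y=X$ be a complete separable metric space with distance $d$, and take
\[
w=1+\gamma(d(\,\cdot\,,x_o)),
\]
where $x_o\in X$ and $\gamma\colon\R_+\to\R_+$ is lower semicontinuous. Then $\cP_w$ and $\Phi_b$ are the spaces $\cP_\gamma(X)$ and $\Phi_{\gamma,b}(X)$ of that paper, with the same topology and $\sigma$-field on the former.

\begin{cor}[Gozlan--Roberto--Samson--Tetali]\label{cor:GRST}
Let $c\colon X\times\cP_\gamma(X)\to[0,\infty]$ be a cost function, convex in its second variable, and suppose that one of the following holds:
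\begin{itemize}
\item[$(C_3)$] $c$ is continuous;
\item[$(C_3')$] $X$ is compact and $c$ is lower semicontinuous;
\item[$(C_3'')$] $X$ is countable and discrete, and $c(x,\cdot\,)$ is lower semicontinuous for every $x$.
\end{itemize}
Then \eqref{eq:duality} holds for all $\mu,\nu\in\cP_\gamma(X)$. In particular, it holds under each of the conditions $(C)$, $(C')$, $(C'')$ of \cite{GRST17}.
\end{cor}

\begin{proof}
In all three cases $c$ is jointly lower semicontinuous, so Theorem \ref{thm:main} applies. The conditions $(C)$, $(C')$, $(C'')$ include convexity together with $(C_3)$, $(C_3')$, $(C_3'')$ respectively.
\end{proof}

The remaining assumptions of \cite{GRST17} play no role here. They are the semicontinuity $(C_1)$ of $I_c$, the moment condition $(C_4)$, and the requirements $\gamma(0)=0$ and $\gamma(u+v)\leq C(\gamma(u)+\gamma(v))$.

\begin{rem}\label{rem:borel}
In Corollary \ref{cor:GRST}, the function $R_c\varphi$ is Borel for elementary reasons. Under $(C_3)$ it is an infimum of continuous functions, and under $(C_3'')$ every function on $X$ is Borel. Under $(C_3')$, the space $\cP_w$ is the union of the compact sets $\{p;\ p(w)\leq n\}$, so $R_c\varphi$ is a countable infimum of lower semicontinuous functions.
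\end{rem}

\section{Proof of the duality theorem}\label{sec:proof}

We first state three auxiliary results. Theorem \ref{thm:main} is deduced from them in Section \ref{sec:main}, and they are proved in Sections \ref{sec:lemmas} and \ref{sec:prop}.

\subsection{Auxiliary results}
The first one is the sandwich form of the Hahn--Banach theorem, which goes back to Mazur and Orlicz \cite{MO53}; see also \cite{Sim08}.

\begin{lem}\label{lem:sandwich}
Let $S\colon E\to\R$ be a sublinear function on a real vector space. Let $K$ be a convex set, $J\colon K\to E$ an affine map and $h\colon K\to[-\infty,\infty)$ a concave function with $h\leq S\circ J$. Then there is a linear form $L$ on $E$ such that $L\leq S$ and $h\leq L\circ J$.
\end{lem}

Given $\mu\in\cP(X)$ and $\nu\in\cP_w$, let $\mathcal E$ be the vector space of the functions
\begin{equation}\label{eq:step}
f(x,y)=\sum_{i=1}^n\1_{A_i}(x)g_i(y),
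\end{equation}
where $A_1,\dots,A_n$ is a partition of $X$ into non-empty Borel sets and the $g_i\colon Y\to\R$ are Borel and $\nu$-integrable. Functions of $y$ alone are regarded as elements of $\mathcal E$. The second result is essentially due to Marczewski and Ryll-Nardzewski \cite{MR53}.

\begin{lem}\label{lem:coupling}
Let $L$ be a linear form on $\mathcal E$, non-negative on non-negative functions. Suppose that $L(\1_{A\times Y})=\mu(A)$ for all Borel sets $A\subset X$ and that $L(g)=\nu(g)$ for all $\nu$-integrable Borel functions $g\colon Y\to\R$. Then there is $\pi\in\Pi(\mu,\nu)$ such that $L(f)=\pi(f)$ for all $f\in\mathcal E$.
\end{lem}

The third one says that countably many potentials determine the cost. It is the only place where convexity and semicontinuity are used.

\begin{prop}\label{prop:countable}
Under the assumptions of Theorem \ref{thm:main}, there is a sequence $(\psi_k)_{k\geq1}$ in $\Phi_+$ such that
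\[
c(x,p)=\sup_{k\geq1}\{R_c\psi_k(x)-p(\psi_k)\},\qquad x\in X,\quad p\in\cP_w.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be the right hand side of \eqref{eq:duality}. Integrating the inequality $R_c\varphi(x)\leq p_x(\varphi)+c(x,p_x)$ gives $D\leq I_c[\pi]$ for every $\pi\in\Pi(\mu,\nu)$. It remains to find one coupling with $I_c[\pi]\leq D$. We may assume that $D<\infty$, so that $R_c\varphi$ is $\mu$-integrable for every $\varphi\in\Phi_b$.

\smallskip
\emph{Step 1: a linear form.} For $f\in\mathcal E$ as in \eqref{eq:step}, put $\bar f(y)=\max_xf(x,y)=\max_ig_i(y)$. The function $S(f)=\nu(\bar f)$ is sublinear on $\mathcal E$. Let $K$ be the convex set of those $f$ for which all the $g_i$ belong to $\Phi_b$, and define on $K$ the concave function
\[
G(f)=\int R_c\big(f(x,\cdot\,)\big)(x)\,\mu(dx)=\sum_{i=1}^n\int_{A_i}R_cg_i\,d\mu .
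\]
If $f\in K$, then $\bar f\in\Phi_b$ and $g_i\leq\bar f$ for all $i$. By the monotonicity of $R_c$ and the definition of $D$,
\[
G(f)\leq\mu(R_c\bar f)\leq D+S(f).
\]
Lemma \ref{lem:sandwich}, with $h=G-D$ and $J$ the inclusion map, provides a linear form $L$ such that
\begin{equation}\label{eq:L}
L\leq S\ \text{ on }\mathcal E\qquad\text{and}\qquad G\leq D+L\ \text{ on }K.
\end{equation}

\smallskip
\emph{Step 2: this form is a coupling.} The first inequality in \eqref{eq:L}, applied to $f$ and $-f$, reads
\[
\int\min_xf(x,y)\,\nu(dy)\leq L(f)\leq\int\max_xf(x,y)\,\nu(dy).
\]
Hence $L$ is non-negative on non-negative functions, and $L(g)=\nu(g)$ when $g$ depends on $y$ alone. The second inequality, applied to $s\1_{A\times Y}\in K$, reads
\[
G(0)+s\mu(A)\leq D+sL(\1_{A\times Y}),\qquad s\in\R.
\]
This forces $L(\1_{A\times Y})=\mu(A)$. By Lemma \ref{lem:coupling}, $L$ is integration against some $\pi(dxdy)=\mu(dx)p_x(dy)$ in $\Pi(\mu,\nu)$.

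\smallskip
\emph{Step 3: this coupling is optimal.} Take $(\psi_k)$ from Proposition \ref{prop:countable} and consider the $\mu$-integrable functions $u_k(x)=R_c\psi_k(x)-p_x(\psi_k)$. Given $n$, split $X$ into Borel sets $A_1,\dots,A_n$, possibly empty, such that $u_k=\max_{j\leq n}u_j$ holds $\mu$-almost everywhere on $A_k$. The function $f(x,y)=\sum_{k\leq n}\1_{A_k}(x)\psi_k(y)$ lies in $K$, so by \eqref{eq:L},
\[
\int\max_{k\leq n}u_k\,d\mu=G(f)-\pi(f)\leq D.
\]
As $n\to\infty$, the integrand increases to $c(x,p_x)$. Monotone convergence gives $I_c[\pi]\leq D$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:sandwich} and \ref{lem:coupling}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:sandwich}]
The set $\{(J(k),s)\in E\times\R;\ k\in K,\ s\leq h(k)\}$ is convex. Let $\Gamma$ be the convex cone consisting of $(0,0)$ and the positive multiples of its points. Then $s\leq S(g)$ for all $(g,s)\in\Gamma$. Put
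\[
S'(f)=\inf_{(g,s)\in\Gamma}\{S(f+g)-s\},\qquad f\in E.
\]
Since $S(f+g)\geq S(g)-S(-f)$, we have $-S(-f)\leq S'(f)\leq S(f)$. Thus $S'$ is finite, and it is sublinear because $\Gamma$ is a convex cone. By the Hahn--Banach theorem there is a linear form $L\leq S'$. It satisfies $L\leq S$, and $L(-g)\leq S'(-g)\leq-s$ for all $(g,s)\in\Gamma$. Hence $h\leq L\circ J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
The formula $\pi(H)=L(\1_H)$ defines a finitely additive probability on the algebra $\mathcal A$ of finite unions of Borel rectangles. Its marginals are $\mu$ and $\nu$. If $A'\subset A$ and $B'\subset B$ are Borel, then
\[
\pi\big((A\times B)\setminus(A'\times B')\big)\leq\mu(A\setminus A')+\nu(B\setminus B').
\]
By the inner regularity of $\mu$ and $\nu$, every $H\in\mathcal A$ therefore contains a compact set $H'\in\mathcal A$ with $\pi(H\setminus H')$ arbitrarily small. Now let $H_n\in\mathcal A$ decrease to $\emptyset$, and choose such sets $H_n'$ with $\pi(H_n\setminus H_n')\leq\varepsilon2^{-n}$, $n\geq1$. By compactness, $H_1'\cap\dots\cap H_N'=\emptyset$ for some $N$. Then $H_N\subset\bigcup_{n\leq N}(H_n\setminus H_n')$, so $\pi(H_N)\leq\varepsilon$. Thus $\pi$ is countably additive, and by Carath\'eodory's theorem it extends to an element of $\Pi(\mu,\nu)$.

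For $f(x,y)=\1_A(x)g(y)$, both $|L(f)|$ and $|\pi(f)|$ are at most $\nu(|g|)$. The equality $L(f)=\pi(f)$ holds when $g$ is a simple function, hence for all $\nu$-integrable $g$ by density. Such functions $f$ span $\mathcal E$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:countable}}\label{sec:prop}

\begin{proof}[Proof of Proposition \ref{prop:countable}]
Call \emph{cell} a set of the form
\begin{equation}\label{eq:cell}
V=\{q\in\cP_w;\ q(\varphi_j)<s_j,\ 1\leq j\leq n\},\qquad\varphi_j\in\Phi_+,\quad s_j\in\R.
\end{equation}
The cells form a base of the topology of $\cP_w$. Indeed, the sets $\{q;\ q(\varphi)<s\}$ with $\varphi\in\Phi$ form a subbase, and by dominated convergence such a set is the union of the cells $\{q;\ q([\varphi+m]_+)<s+m\}$, $m\geq1$.

Cells are also open for the second countable topology $\tau$ induced on $\cP_w$ by the embedding $q\mapsto(q,q(w))\in\cP(Y)\times\R$. Indeed, if $\varphi\leq aw$, then $aw-\varphi$ is non-negative and lower semicontinuous, so $q(\varphi)=aq(w)-q(aw-\varphi)$ is upper semicontinuous in $q$ for $\tau$.

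For each rational $t$, the open set $\{c>t\}$ is a union of products $U\times V$, with $U\subset X$ open and $V$ a cell. By Lindel\"of's theorem in $X\times(\cP_w,\tau)$, countably many of these products suffice. We thus get a countable family $\mathcal V$ of cells with the following property:
\begin{equation}\label{eq:V}
\text{if $t\in\mathbb Q$ and $c(x,p)>t$, then some $V\in\mathcal V$ satisfies $p\in V$ and $c(x,\cdot\,)>t$ on $V$.}
\end{equation}
Write each cell of $\mathcal V$ in the form \eqref{eq:cell}. Let $(\psi_k)$ list the finite linear combinations, with non-negative rational coefficients, of all the functions $\varphi_j$ that occur.

The inequality $R_c\psi_k(x)-p(\psi_k)\leq c(x,p)$ follows from the definition of $R_c$. Conversely, fix $x$, $p$ and a rational $t<c(x,p)$, and let $V$ be given by \eqref{eq:V}. Choose $M>0$ such that $M(s_j-p(\varphi_j))\geq t$ for all $j\leq n$, and set
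\[
J(q)=\big(q(\varphi_j)-p(\varphi_j)\big)_{j\leq n}\in\R^n,\qquad S(z)=M\max(0,z_1,\dots,z_n).
\]
Then $t-c(x,q)\leq S(J(q))$ for all $q\in\cP_w$: on $V$ the left hand side is negative, and outside $V$ the right hand side is at least $t$. Lemma \ref{lem:sandwich} yields a linear form $z\mapsto\sum_j\lambda_jz_j$, bounded above by $S$, such that $\varphi=\sum_j\lambda_j\varphi_j$ satisfies
\[
t-c(x,q)\leq q(\varphi)-p(\varphi),\qquad q\in\cP_w.
\]
As $S$ vanishes on vectors with non-positive entries, all the $\lambda_j$ are non-negative. So $\varphi\in\Phi_+$ and $R_c\varphi(x)-p(\varphi)\geq t$. For any rationals $r_j\geq\lambda_j$, the function $\psi=\sum_jr_j\varphi_j$ is one of the $\psi_k$, and $\psi\geq\varphi$. Therefore
\[
R_c\psi(x)-p(\psi)\geq t-\sum_j(r_j-\lambda_j)\,p(\varphi_j).
\]
Letting $r_j\downarrow\lambda_j$ and then $t\uparrow c(x,p)$ ends the proof.
\end{proof}

\begin{rem}
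If $w$ is continuous, the topology of $\cP_w$ coincides with $\tau$, so it has a countable base $\mathcal V$ made of cells. Property \eqref{eq:V} then holds as soon as each $c(x,\cdot\,)$ is lower semicontinuous. Joint semicontinuity was used nowhere else. For continuous weights, the same proof therefore gives Theorem \ref{thm:main} for all cost functions that are convex and lower semicontinuous in $p$ and merely jointly measurable, as in \cite{BPRS25}.
\end{rem}

\end{document}
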